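\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Virasoro action on tau functions]
{A short proof of the Virasoro formula for tau functions of the
$GL(n,\C)$-hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each element $f$ of the negative loop group of $GL(n,\C)$ has a tau function
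$\tau_f$, defined by Wilson from the central extension. Terng and Uhlenbeck
showed that the natural Virasoro vector fields on the negative group act on
$\ln\tau_f$ by explicit partial differential operators. We give a short proof
of this theorem, starting from the definition of $\tau_f$. One logarithmic
derivative in the central extension gives all first variations of $\ln\tau_f$,
and one identity between generating series gives the second order terms of all
the Virasoro operators. We also correct a coefficient in the original
statement.
\end{abstract}

\maketitle

\section{Introduction}

Terng and Uhlenbeck \cite{TU} construct both the tau functions of a soliton
hierarchy and the Virasoro action on them from a splitting of a loop group. The
definitions are brief, but it takes a long computation to see that the action
is given by differential operators. The purpose of this paper is to replace
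that computation by a short one.

Let $L_\pm$ be the standard splitting of the group of loops in $GL(n,\C)$, and
let $V(t)=\exp(\sum t_{i,j}e_{ii}\la^j)$ be the {\it vacuum frame\/} of the
$GL(n,\C)$-hierarchy. For $f\in L_-$ and small $t$, the equation
\begin{equation}\label{fac}
MV=Ef
\end{equation}
determines the {\it reduced frame\/} $M(t)\in L_-$ and the {\it frame\/}
$E(t)\in L_+$. When the four factors are lifted to the central extension, the
two sides of \eqref{fac} differ by a scalar. This scalar is Wilson's {\it tau
function\/} $\tau_f(t)$ \cite{Wil91}.

The positive half of the Virasoro algebra acts on $L_-$ by the vector fields
\begin{equation}\label{zeta}
\zeta_\ell(f)=-(\la^{\ell+1}f'f^{-1})_-\,f,\qquad \ell\geq -1,
\end{equation}
where $'$ denotes $\p/\p\la$. Theorem 7.6 of \cite{TU} computes the derivative
of $\calX=\ln\tau_f$ along these fields:
\begin{equation}\label{main}
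\begin{split}
\zeta_\ell\calX={}&\sum_{i=1}^n\sum_{j\geq1}j\,t_{i,j}\,\calX_{t_{i,j+\ell}}\\
&+\frac12\sum_{i=1}^n\sum_{j=1}^{\ell-1}
\left(\calX_{t_{i,j}}\calX_{t_{i,\ell-j}}+\calX_{t_{i,j}t_{i,\ell-j}}\right)
-\frac12\,c_\ell(f).
\end{split}
\end{equation}
Here $\calX_{t_{i,0}}=0$, the second sum is empty for $\ell\leq1$, and
$c_\ell(f)$ is the constant term of $\la^{\ell+2}\tr((f'f^{-1})^2)$. In
\cite{TU} the products of first derivatives are printed with coefficient $1$.
This is a misprint: the computation there leads to $\frac12$, and Example
\ref{half} shows that no other value is possible.

Our proof differentiates \eqref{fac} in two ways, and links the results by one
identity. Put $\xi=M^{-1}M'$. First, the logarithmic derivative of the lifted
equation with respect to a parameter gives the variations of $M$ and $\calX$,
in $t$ and in $f$ simultaneously. Second, it follows that the operator
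$D_i=\sum_j\la^{-j-1}\p/\p t_{i,j}$ satisfies
\begin{equation}\label{key}
D_i\tau_f=\xi_{ii}\,\tau_f,\qquad D_i^2\tau_f=(\xi^2)_{ii}\,\tau_f.
\end{equation}
Third, we take the logarithmic derivative of \eqref{fac} with respect to $\la$,
square it, and take the trace. By \eqref{key}, the coefficient of
$\la^{-\ell-2}$ in the result is \eqref{main}.

The first step replaces the variation formula for surface integrals in
\cite{TU} and its two applications, one to $t$ and one to $f$. The second
replaces the formula for mixed second partials of $\calX$ and the longest part
of the proof of Theorem 7.6, in which the off-diagonal part of $\tr(\xi^2)$ is
rewritten using reflections and then transformed by $\ell-1$ successive residue
identities. The squaring in the third step is taken from \cite{TU}. No value of
$\ell$ needs separate treatment. We quote only the facts needed to define
$\tau_f$, namely Birkhoff factorization and the existence of the central
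extension with its lifts.

Formulas of the type \eqref{main} also follow from the theorem of Adler, Shiota
and van Moerbeke \cite{ASvM}; see Dickey \cite{Dic95} for another proof, and van
de Leur \cite{vdL} for the multi-component case. That route goes through vertex
operators and the bilinear identity, and to apply it here one must also
identify Wilson's tau function, including its dependence on $f$, with that of
Sato. Wu \cite{Wu} treats the Drinfeld--Sokolov hierarchies by means of affine
Kac--Moody algebras. We use none of these results.

The devices in our first two steps are known in other settings. Reading off
derivatives of $\ln\tau$ from the central component of a dressing formula goes
back to Wilson \cite{Wil84, Wil91}; see also \cite{HM}. The operator $D_i$ is
the loop insertion operator of random matrix theory, and it is used for matrix
hierarchies in \cite{DicZS, Dub}. The second identity in \eqref{key} is a form
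of the quadratic loop equation that Berg\`ere, Borot and Eynard \cite{BE, BBE}
attach to a rational differential system. The computation closest to ours is in
\cite[\S5.3]{EKR}, where the two-point function of a $2\times2$ system is
evaluated on the diagonal as $\frac12\tr(RR'')$ for a projector $R$. Our
contribution is to derive this identity directly for Wilson's tau function, with
a single spectral variable, and to observe that it removes the long computation
from the proof of \eqref{main}.

Section \ref{setup} fixes notation and recalls the definition of $\tau_f$.
Sections \ref{var}, \ref{second} and \ref{vir} carry out the three steps. The
remarks and the example are not used in the proof.

\section{The standard splitting and Wilson's tau function}\label{setup}

This section collects the definitions. General references are \cite{PS} and
\cite{Wil91}.

Let $L$ be the identity component of the group of smooth maps from the circle
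$|\la|=1$ to $GL(n,\C)$. The subgroup $L_+$ consists of the boundary values of
holomorphic maps from $|\la|<1$ to $GL(n,\C)$. The subgroup $L_-$ consists of
the boundary values of holomorphic maps from $1<|\la|\leq\infty$ to $GL(n,\C)$
with value $\I$ at $\infty$. The Lie algebra splits as
$\calL=\calL_+\oplus\calL_-$. For $A=\sum_kA_k\la^k\in\calL$ we write
$$A_-=\sum_{k<0}A_k\la^k,\qquad A_+=A-A_-,\qquad \li A\ri=\tr A_{-1}.$$
Then $\li AB\ri=\li BA\ri$. The space $\calL_+$ is closed under products and
under $\p/\p\la$, and
\begin{equation}\label{plus}
\li A\ri=0\quad\text{for all } A\in\calL_+.
\end{equation}
We write $\delta$ for the derivative with respect to a parameter other than
$\la$. Any smooth family $g$ of loops satisfies
\begin{equation}\label{mc}
\delta(g^{-1}g')=g^{-1}(\delta g\,g^{-1})'\,g,
\end{equation}
since both sides equal $g^{-1}\delta g'-g^{-1}\delta g\,g^{-1}g'$.

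The definition of the tau function rests on two standard facts.

\begin{enumerate}
\item[(a)] Multiplication $L_-\times L_+\to L$ is a diffeomorphism onto an open
subset \cite[Theorem 8.1.2]{PS}.
\item[(b)] There is a central extension $\C^*\to\hat L\to L$ whose Lie algebra
is $\hat\calL=\calL\oplus\C c$, where $\exp(rc)=e^r\in\C^*$ and
$$[A,B]_{\hat\calL}=[A,B]+\li A'B\ri\,c,\qquad A,B\in\calL.$$
The cocycle $\li A'B\ri$ vanishes on $\calL_+$ and on $\calL_-$, and the
inclusions $\calL_\pm\subset\hat\calL$ are the differentials of smooth
homomorphisms $L_\pm\to\hat L$, $g\mapsto\hat g$, with $\hat g$ lying over $g$
\cite[Chapters 4 and 6]{PS}.
\end{enumerate}
The map $g\mapsto\hat g$ is the natural lift denoted by $S$ in \cite{TU}, where
$\hat L$ is described by paths. We do not need any particular model of
$\hat L$.

\begin{defn}
Suppose that $V\in L_+$, $f\in L_-$, and $Vf^{-1}=M^{-1}E$ with $M\in L_-$ and
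$E\in L_+$. {\it Wilson's function\/} $\mu=\mu(Vf^{-1})\in\C^*$ is defined by
$\hat V\hat f^{-1}=\mu\,\hat M^{-1}\hat E$, or equivalently by
\begin{equation}\label{mu}
\hat M\,\hat V=\mu\,\hat E\,\hat f.
\end{equation}
The {\it tau function\/} of $f$ is $\tau_f(t)=\mu(V(t)f^{-1})$, where
$$V(t)=\exp\Big(\sum_{i=1}^n\sum_{j\geq0}t_{i,j}\,e_{ii}\la^j\Big).$$
\end{defn}

Here $e_{ii}$ is the $i$-th diagonal matrix unit, and only finitely many
$t_{i,j}$ are non-zero. By (a), $\tau_f(t)$ is defined and smooth on an open set
containing $t=0$, as a function of $f$ and of any finite set of the variables.
All formulas below hold wherever $\tau_f(t)$ is defined. They involve only
derivatives of $\calX=\ln\tau_f$, so the branch of the logarithm does not
matter. The variables $t_{i,0}$ are included for convenience; we will see that
$\tau_f$ does not depend on them.

\section{The first variation of Wilson's $\mu$ function}\label{var}

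We obtain all first variations by differentiating \eqref{mu}. For this we need
the adjoint action of $\hat L$, which factors through $L$ because $\C^*$ is
central. The formula is well known \cite[\S4.3]{PS}, and we include the proof.

\begin{lem}\label{ad}
For $g\in L$ and $A\in\calL$, the adjoint action on $\hat\calL$ is
$$\Ad_gA=gAg^{-1}+\li g^{-1}g'A\ri\,c.$$
\end{lem}

\begin{proof}
Let $g$ move along a smooth path starting at $\I$, and write
$\Ad_gA=gAg^{-1}+\phi\,c$. The central component of
$\delta(\Ad_gA)=[\delta g\,g^{-1},\Ad_gA]_{\hat\calL}$ is
$$\delta\phi=\li(\delta g\,g^{-1})'\,gAg^{-1}\ri=\delta\li g^{-1}g'A\ri,$$
by \eqref{mc}. Both $\phi$ and $\li g^{-1}g'A\ri$ vanish at $g=\I$, so they are
equal.
\end{proof}

\begin{thm}\label{first}
Let $V,E\in L_+$ and $f,M\in L_-$ depend smoothly on a parameter and satisfy
$MV=Ef$. Then
\begin{align}
\delta M\,M^{-1}&=\left(E\,\delta f\,f^{-1}E^{-1}
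-M\,\delta V\,V^{-1}M^{-1}\right)_-,\label{dM}\\
\delta\ln\mu&=\li M^{-1}M'\,\delta V\,V^{-1}\ri
-\li E^{-1}E'\,\delta f\,f^{-1}\ri.\label{dmu}
\end{align}
\end{thm}

\begin{proof}
By (b), a curve $g$ in $L_+$ or in $L_-$ has
$\delta\hat g\,\hat g^{-1}=\delta g\,g^{-1}$, with no central component. So the
right logarithmic derivative of \eqref{mu} is
$$\delta M\,M^{-1}+\Ad_M(\delta V\,V^{-1})
=(\delta\ln\mu)\,c+\delta E\,E^{-1}+\Ad_E(\delta f\,f^{-1}).$$
By Lemma \ref{ad}, the $\calL_-$ component of this equation is \eqref{dM} and
the central component is \eqref{dmu}.
\end{proof}

Formula \eqref{dmu} is the counterpart for $\mu$ of Widom's formula for the
variation of the limit of block Toeplitz determinants \cite{Wid}; see
\cite{CGL}.

\begin{rem}\label{same}
If $\delta V=0$, then \eqref{plus} and \eqref{dM} turn \eqref{dmu} into
$$\delta\ln\mu=-\li E'E^{-1}\,(E\,\delta f\,f^{-1}E^{-1})\ri
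=-\li E'E^{-1}\,\delta M\,M^{-1}\ri.$$
With $\delta f=\zeta_\ell(f)$, the last expression is the one by which
$\zeta_\ell\calX$ is specified in \cite[Theorem 7.6]{TU}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{first} applies unchanged to loops in other matrix
groups, and to any splitting for which (a) and (b) hold. So it also gives the
general derivative formulas of \cite{TU}. Let $V=\exp(\sum t_jJ_j)$ with
commuting $J_j\in\calL_+$, and put $\xi=M^{-1}M'$ and $Q_j=MJ_jM^{-1}$. Then
$\calX_{t_j}=\li\xi J_j\ri$ by \eqref{dmu}. By \eqref{mc} and \eqref{dM},
$$\calX_{t_jt_k}=-\li Q_j\,((Q_k)_-)'\ri=\li Q_j\,((Q_k)_+)'\ri,$$
where the last step uses $\li Q_jQ_k'\ri=\li J_j(J_k'+[\xi,J_k])\ri=0$.
\end{rem}

\section{Generating series for derivatives of tau functions}\label{second}

In this section we fix $f$ and prove \eqref{key}. Write
$\p_{i,j}=\p/\p t_{i,j}$ and $\xi=M^{-1}M'$. Since
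$\p_{i,j}V\,V^{-1}=e_{ii}\la^j$, Theorem \ref{first} gives
\begin{equation}\label{flow}
\p_{i,j}M\,M^{-1}=-(\la^jMe_{ii}M^{-1})_-,\qquad
\p_{i,j}\calX=\li\la^j\xi e_{ii}\ri.
\end{equation}
Because $M=\I+O(\la^{-1})$, we have $\xi=O(\la^{-2})$, and hence
$\p_{i,0}\calX=0$.

The loops $M^{\pm1}$ and $\xi$ extend holomorphically to $1<|\la|\leq\infty$,
so their Fourier series are power series in $\la^{-1}$. The operator
$$D_i=\sum_{j\geq0}\la^{-j-1}\p_{i,j}$$
acts on formal power series in $\la^{-1}$ whose coefficients are smooth
functions of $t$. It is a derivation, and each coefficient of its value is a
finite sum.

\begin{thm}\label{loop}
For $1\leq i\leq n$ we have $D_i\tau_f=\xi_{ii}\,\tau_f$ and
$D_i^2\tau_f=(\xi^2)_{ii}\,\tau_f$.
\end{thm}

\begin{proof}
By \eqref{flow}, $\p_{i,j}\calX$ is the coefficient of $\la^{-j-1}$ in
$\xi_{ii}$. This is the first identity.

Next, every power series $R$ in $\la^{-1}$ satisfies
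\begin{equation}\label{tri}
-\sum_{j\geq0}\la^{-j-1}\big((\la^jR)_-\big)'=\tfrac12R''.
\end{equation}
Indeed, for $R=\la^{-k}$ the left side is
$\sum_{j=0}^{k-1}(k-j)\la^{-k-2}=\frac12k(k+1)\la^{-k-2}$.

Take $R=Me_{ii}M^{-1}$. By \eqref{mc} and \eqref{flow},
$\p_{i,j}\xi=-M^{-1}((\la^jR)_-)'M$. We apply \eqref{tri}, and then use
$(MAM^{-1})'=M(A'+[\xi,A])M^{-1}$ twice, to get
$$2D_i\xi=M^{-1}R''M=[\xi',e_{ii}]+\xi^2e_{ii}-2\xi e_{ii}\xi+e_{ii}\xi^2.$$
The $(i,i)$ entry of this equation is $D_i\xi_{ii}=(\xi^2)_{ii}-(\xi_{ii})^2$.
Therefore
\[
D_i^2\tau_f=D_i(\xi_{ii}\tau_f)
=\big(D_i\xi_{ii}+(\xi_{ii})^2\big)\tau_f=(\xi^2)_{ii}\,\tau_f.\qedhere
\]
\end{proof}

\section{The Virasoro action for the $GL(n,\C)$-hierarchy}\label{vir}

We now prove the theorem of Terng and Uhlenbeck. In our notation the constant
in \eqref{main} is $c_\ell(f)=\li\la^{\ell+1}(f'f^{-1})^2\ri$.

\begin{thm}\label{virasoro}
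Let $f\in L_-$ and $\ell\geq-1$. Then the derivative of $\calX=\ln\tau_f$ along
the vector field \eqref{zeta}, with $t$ held fixed, is given by \eqref{main}.
\end{thm}

\begin{proof}
By \eqref{dmu} with $\delta V=0$, and by \eqref{plus},
\begin{equation}\label{cross}
\zeta_\ell\calX=\li E^{-1}E'\,(\la^{\ell+1}f'f^{-1})_-\ri
=\li\la^{\ell+1}E^{-1}E'\,f'f^{-1}\ri.
\end{equation}
The left logarithmic derivative of $MV=Ef$ with respect to $\la$ is
\begin{equation}\label{dla}
V^{-1}(\xi+V'V^{-1})V=f^{-1}(E^{-1}E'+f'f^{-1})f.
\end{equation}
Square both sides, multiply by $\la^{\ell+1}$, and apply $\li\,\cdot\,\ri$. The
conjugations disappear. The squares of $V'V^{-1}$ and of $E^{-1}E'$ contribute
nothing, by \eqref{plus} and because $\ell+1\geq0$. In view of \eqref{cross},
what remains is
\begin{equation}\label{square}
\li\la^{\ell+1}\xi^2\ri+2\li\la^{\ell+1}\xi\,V'V^{-1}\ri
=2\,\zeta_\ell\calX+c_\ell(f).
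\end{equation}
Since $V'V^{-1}=\sum j\,t_{i,j}e_{ii}\la^{j-1}$, formula \eqref{flow} gives
$$\li\la^{\ell+1}\xi\,V'V^{-1}\ri
=\sum_{i=1}^n\sum_{j\geq1}j\,t_{i,j}\,\calX_{t_{i,j+\ell}}.$$
By Theorem \ref{loop}, $\tr(\xi^2)=\tau_f^{-1}\sum_iD_i^2\tau_f$. We compare
coefficients of $\la^{-\ell-2}$ and use $\p_{i,0}\tau_f=0$ to get
$$\li\la^{\ell+1}\xi^2\ri
=\sum_{i=1}^n\sum_{j=1}^{\ell-1}\frac{\p_{i,j}\p_{i,\ell-j}\tau_f}{\tau_f}
=\sum_{i=1}^n\sum_{j=1}^{\ell-1}
\left(\calX_{t_{i,j}}\calX_{t_{i,\ell-j}}+\calX_{t_{i,j}t_{i,\ell-j}}\right).$$
With these two substitutions, \eqref{square} becomes \eqref{main}.
\end{proof}

\begin{eg}\label{half}
Let $f=\exp(e_{11}\la^{-1})$ and $\ell=2$. Then $f'f^{-1}=-e_{11}\la^{-2}$, so
$\zeta_2(f)=0$ and $c_2(f)=1$. Since $f$ commutes with $V$, we have $M=f$ and
$E=V$. By \eqref{flow}, $\calX_{t_{1,1}}=-1$ and all other first partials
vanish identically. If the products of first derivatives in \eqref{main} had
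coefficient $\kappa$, the formula would read $0=\kappa-\frac12$. So
$\kappa=\frac12$ is forced, for every $n$.
\end{eg}

\begin{rem}
The same argument computes the twisted actions of \cite[Theorem 5.2]{TU} when
the twist is diagonal. Let $\Gamma=\diag(\gamma_1,\ldots,\gamma_n)$ be constant,
and put
$$F=f'f^{-1}+\la^{-1}f\,\Gamma f^{-1},\qquad Z_\ell(f)=-(\la^{\ell+1}F)_-\,f.$$
Adding $\la^{-1}\Gamma$ to both sides of \eqref{dla} replaces $V'V^{-1}$ by
$V'V^{-1}+\la^{-1}\Gamma$ and $f'f^{-1}$ by $F$. Hence $Z_\ell\calX$ is the
right side of \eqref{main}, with $\li\la^{\ell+1}F^2\ri$ in place of
$c_\ell(f)$, plus the term
$$\li\la^\ell\,\Gamma(\xi+V'V^{-1})\ri+\tfrac12\li\la^{\ell-1}\Gamma^2\ri=
\begin{cases}
\sum_i\gamma_i\,t_{i,1}, & \ell=-1,\\[2pt]
\frac12\sum_i\gamma_i^2, & \ell=0,\\[2pt]
\sum_i\gamma_i\,\calX_{t_{i,\ell}}, & \ell\geq1.
\end{cases}$$
\end{rem}

\end{document}
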